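\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{On the Pieces of Maximal Patchworked Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14P25; Secondary 14T90, 52B20}
\keywords{Logarithmic Curvature, Patchworking, Smith--Thom Inequality, Ragsdale Conjecture}

\begin{abstract}
Viro's method glues a real algebraic hypersurface from pieces indexed by the cells of a subdivision of its Newton polytope. We use the total curvature of real amoebas to restrict the gluings that are maximal in the sense of Smith--Thom. The cells and the non-degenerate pieces are arbitrary. We prove three results.
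\begin{enumerate}
\item In a maximal hypersurface, every piece whose cell avoids the boundary of the polytope has maximal total curvature.
\item For $n\ge 3$, a hypersurface of degree $d$ in $\PP^n$ glued from cells of diameter at most $r$ misses the Smith--Thom bound by at least $2\binom{\lfloor d/5r\rfloor}{n}$. So, unlike for curves, pieces of bounded size never give an asymptotically maximal family.
\item Maximal plane curves glued from cells of diameter $o(d)$ satisfy Ragsdale's conjecture asymptotically.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Two universal inequalities compare the real and complex parts of a real algebraic hypersurface. The Smith--Thom inequality compares their mod~$2$ Betti numbers; the hypersurface is called \emph{maximal} when it is an equality. The inequality of Bertrand, L\'opez de Medrano and Risler \cite{BLR} compares the total curvatures of their amoebas. These authors present the two as analogues. In this paper we show that, for a patchworked hypersurface, equality in the first forces equality in the second for every interior piece. This leads to an obstruction to building maximal hypersurfaces from small pieces.

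Viro's patchworking \cite{Vir} starts from a convex subdivision of a lattice polytope $\triangle\subset\RR^n$ and from one non-degenerate polynomial for each cell. For $n=2$, Harnack's maximal curves can be glued from triangles of diameter one. For $n\ge3$, the maximal and asymptotically maximal hypersurfaces of \cite{It97,IV,Ber} use long simplices that reach the boundary of $\triangle$. We prove that such cells cannot be avoided.

Call a cell \emph{interior} if it is disjoint from $\partial\triangle$, and let $D(X)=b_*(\CC X)-b_*(\RR X)$ be the deficiency of $X$. Our results are as follows.
\begin{enumerate}
\item If $X$ is maximal, the polynomial of every interior cell has maximal total curvature (Corollary~\ref{Cor:Interior}).
\item If $X$ is maximal and $n\ge3$, every unit lattice square in $\triangle$ meets a cell that touches $\partial\triangle$ (Theorem~\ref{Thm:Square}).
\item If $X\subset\PP^n$ has degree $d$, $n\ge3$, and all cells have diameter at most $r$, then
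\[ D(X)\ \ge\ 2\binom{\lfloor d/5r\rfloor}{n} \]
(Theorem~\ref{Thm:Main}). Hence a maximal hypersurface needs a cell of diameter greater than $d/5n$.
\item A plane curve of even degree $d$ glued from cells of diameter at most $r$ has at most $\frac38d^2+C(rd+r^2D(X))$ ovals of each parity (Theorem~\ref{Thm:Ragsdale}).
\end{enumerate}

The closest earlier results concern combinatorial patchworking, where each cell is a simplex and only its vertices carry monomials. Haas \cite{Haa} described the maximal curves obtained from primitive triangulations and proved a Ragsdale-type bound for them. Demory \cite{Dem} reduced the non-primitive case in even degree to the primitive one. In higher dimension, the maximality of primitive patchworks is governed by the spectral sequence of Renaudineau and Shaw \cite{RS}, from which Chenal \cite{Che} derived conditions on the triangulation and the signs. Here the topology of the pieces is not known in advance, and it has to be controlled through their curvature.

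Curves of maximal total curvature are Mikhalkin's simple Harnack curves \cite{Mik,PR}. In higher dimension, Brugall\'e, Mikhalkin, Risler and Shaw \cite{BMRS} proved that only hyperplanes have a totally real logarithmic Gauss map and a non-singular toric closure. They also gave an example with singular closure. Our pieces may have singular closures, so we use a different argument.

\smallskip
The paper is organised as follows.

\smallskip
Section 2 recalls total curvature, patchworking and Smith theory.

\smallskip
Section 3 attaches cohomology groups to the interior cells. A non-trivial action of conjugation on one of them contributes to $D(X)$, and a trivial action forces maximal curvature.

\smallskip
Section 4 deforms the pieces with trivial action to non-singular tropical hypersurfaces, by a heat flow.

\smallskip
Section 5 finds the signs of these tropical hypersurfaces and proves the main theorems.

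\smallskip
Section 6 treats plane curves and states what remains open.

\section{Preliminary}

Throughout, $n\ge2$, homology and cohomology have coefficients in $\ZZ_2$, and $\Vol$ is $n!$ times the Euclidean volume. Diameters are taken in the supremum norm.

\subsection{Total curvature}

Let $g=\sum c_ax^a$ be a real Laurent polynomial with $n$-dimensional Newton polytope $\sigma$. For a face $\delta$ of $\sigma$, possibly $\sigma$ itself, put $g^\delta=\sum_{a\in\delta}c_ax^a$. Let $T_\delta$ be the complex torus whose characters are the integer vectors parallel to $\delta$. After division by the monomial of a vertex, $g^\delta$ is a function on $T_\delta$; let $V_\delta$ be its zero set. We call $g$ {\bf non-degenerate} if $0$ is a regular value of all these functions.

In that case the logarithmic Gauss map
\[ \gamma:V_\sigma\to\CC\PP^{n-1},\qquad x\mapsto[x_1\partial_1g:\dots:x_n\partial_ng], \]
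extends to the closure $\overline{V}_\sigma$ in the toric variety of $\sigma$. On each $V_\delta$ the extension is the Gauss map of $g^\delta$. It is given by sections of an ample bundle without common zeros, so it is finite, of degree $\Vol(\sigma)$. The total curvature of the real amoeba is
\begin{equation}\label{Eq:Curvature}
\int_{\RR\PP^{n-1}}\#\big(\gamma^{-1}(u)\cap\RR V_\sigma\big)\,du\ \le\ \Vol(\sigma)\,\mathrm{vol}(\RR\PP^{n-1}).
\end{equation}
Up to normalisation, this is the inequality of \cite[Section 3]{BLR}. We say that $g$ has {\bf maximal curvature} if \eqref{Eq:Curvature} is an equality, that is, if almost every real $u$ has only real preimages.

\begin{lemma}\label{Lem:Faces}
Suppose that $g$ has maximal curvature. For every face $\delta$, every point of $V_\delta$ with real Gauss image is real.
\end{lemma}

\begin{proof}
A finite map from a space of pure dimension $n-1$ to $\CC\PP^{n-1}$ is open. If a non-real point of $\overline V_\sigma$ had real image, an open set of real points would have non-real preimages.
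\end{proof}

We also need the following standard form of the Lefschetz theorem.

\begin{lemma}\label{Lem:Lefschetz}
If $g$ is non-degenerate, then $H_j(T_\delta,V_\delta)=0$ for $j<\dim\delta$.
\end{lemma}

\begin{proof}
Let $m=\dim\delta$ and let $\iota:T_\delta\to\overline T_\delta$ be the toric compactification defined by $\delta$. The complex $K=R\iota_*\ZZ_2[m]$ is perverse. Since $\overline V_\delta$ is transverse to the orbits, $H^j(T_\delta,V_\delta)=H^{j-m}_c(\overline T_\delta\setminus\overline V_\delta,K)$. The variety $\overline T_\delta\setminus\overline V_\delta$ is affine, so Artin's vanishing theorem applies.
\end{proof}

\subsection{Patchworking}\label{Subsec:Patch}

Let $\triangle$ be an $n$-dimensional lattice polytope. Let $\nu:\triangle\to\RR$ be a convex piecewise linear function whose domains of linearity form a lattice subdivision $\cS$. The $n$-dimensional faces of $\cS$ are its {\bf cells}, and $\delta^\circ$ is the relative interior of a face $\delta$. Choose real numbers $c_a$, $a\in\triangle\cap\ZZ^n$, such that for each cell $\sigma$ the {\bf piece} $f^\sigma=\sum_{a\in\sigma}c_ax^a$ has Newton polytope $\sigma$ and is non-degenerate. The {\bf patchworked hypersurface} $V\subset(\CC^*)^n$ is the zero set of
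\[ \sum_a c_a\,e^{-t\nu(a)}x^a,\qquad t\gg0. \]
We denote by $X$ any non-singular real projective variety containing $V$ as a Zariski open subset. If $\triangle$ is $d$ times the standard simplex, we take the closure of $V$ in $\PP^n$.

Put $Y=\triangle\times(S^1)^n$, with complex conjugation $\conj$ acting on the second factor. The moment map and the arguments identify $(\CC^*)^n$ with $\sigma^\circ\times(S^1)^n$. The {\bf chart} of $f^\sigma$ is the closure of $V_\sigma$ in $\sigma\times(S^1)^n$. Let $Z\subset Y$ be the union of the charts, and $\RR Z\subset\triangle\times\{\pm1\}^n$ its real part. For $E\subset\triangle$, write $Y_E$ and $Z_E$ for the parts lying over $E$. We use the following facts from Viro's theory; see \cite{Vir} and \cite[Sections 1 and 2]{IS1}.

\begin{itemize}
\item[(V1)] The pair $(Y_{\delta^\circ},Z_{\delta^\circ})$ is homeomorphic to $(T_\delta,V_\delta)\times(S^1)^{n-\dim\delta}$. Near each point over $\delta^\circ$, the pair $(Y,Z)$ is the product of this pair with a normal slice to $\delta$ in $\triangle$, compatibly with the faces. In particular $Z_{\triangle^\circ}$ is a manifold of dimension $2n-2$, and each $Z_\sigma$ is a compact manifold with boundary $Z_{\partial\sigma}$.
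\item[(V2)] The chart of the polynomial defining $V$ is equivariantly isotopic to $Z$. In particular $V$ is equivariantly homeomorphic to $Z_{\triangle^\circ}$.
\item[(V3)] Let $P$ be a union of cells. If the coefficients move while the pieces over $P$ stay non-degenerate, then $Z_P$ changes by an equivariant isotopy preserving every $Y_\delta$. If these pieces are themselves patchworked from a common refinement of $\cS$, such an isotopy carries $Z_P$ to the union of the charts of the refinement.
\end{itemize}
The isotopies are built face by face, using (V1). On the real locus they preserve the signs of the polynomials.

\subsection{Smith theory}

We use two consequences of the Borel spectral sequence of an involution; see \cite{DK}. The first is
\begin{equation}\label{Eq:Smith}
D(X)\ \ge\ 2\rk\big(1+\conj:H_*(\CC X)\to H_*(\CC X)\big).
\end{equation}
For the second, take a compact triangulable pair with an involution. If its cohomology lies in a single degree and the involution acts trivially on it, then the pair and its fixed pair have the same total Betti number.

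\section{Total curvature of interior pieces}

\subsection{Half-open cells}

Let $w_\sigma$ be the gradient of $\nu$ on the cell $\sigma$. These points are the vertices of the tropical hypersurface dual to $\cS$. A vector $u\in\RR^n$ is {\bf generic} if it is parallel to no face of dimension less than $n$ and the numbers $u\cdot w_\sigma$ are distinct. These numbers order the cells, and we write $\prec$ for this order.

For a face $\delta\not\subset\partial\triangle$, let $\delta^-$ and $\delta^+$ be the first and the last cell containing $\delta$. By convexity of $\nu$, the cell $\delta^\pm$ contains $x\pm\epsilon u$ for $x\in\delta^\circ$ and small $\epsilon>0$. For an interior cell $\sigma$ put
\[ \sigma^u=\bigcup_{\delta^+=\sigma}\delta^\circ=\sigma\setminus\partial^u\sigma, \]
where $\partial^u\sigma$ is the union of the facets whose outer normal has positive product with $u$. Since $\partial^u\sigma$ is a disc, $H^*_c(\sigma^u)=0$.

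\begin{defi}
A {\bf block} $P$ is an interior cell, or the union of two interior cells with a common facet. A generic vector $u$ is {\bf admissible} for $P$ if the cells of $P$ are consecutive for $\prec$. We then put
\[ P^u=\bigcup_{\sigma\subset P}\sigma^u,\qquad L(P,u)=H^{n-1}_c(Z_{P^u}). \]
The block is {\bf perfect} if $\conj$ acts trivially on $L(P,u)$ for every admissible $u$.
\end{defi}

The next proof uses a monomial as a Morse function, as in \cite{IS2}.

\begin{prop}\label{Prop:Morse}
For a block $P$ and an admissible $u$, the cohomology $H^*_c(Z_{P^u})$ lies in degree $n-1$ and has dimension $\Vol(P)$. If a cell $\sigma$ is perfect, then $f^\sigma$ has maximal curvature.
\end{prop}

\begin{proof}
By the exact sequence of a closed subset, it suffices to treat one cell $\sigma$. The set $\sigma^u$ is unchanged by positive scaling and small perturbations of $u$. So we may assume that $u$ is an integer vector and a regular value of the Gauss map $\gamma$ of $f^\sigma$. Put $\varphi=\log|x^u|$ on $V_\sigma$. We first show that, for large $C$,
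\begin{equation}\label{Eq:Relative}
H^*_c(Z_{\sigma^u})=H^*(Z_\sigma,Z_{\partial^u\sigma})\cong H^*(V_\sigma,\{\varphi>C\})
\end{equation}
equivariantly.

Let $\widetilde Y$ be the closure of the graph of $|x^u|$ in $Y_\sigma\times[0,\infty]$. The moment map identifies it with $(\sigma+[0,u])\times(S^1)^n$. Let $\widetilde Z\subset\widetilde Y$ be the preimage of $Z_\sigma$. By the product structure in (V1), it is a manifold with boundary whose interior is $V_\sigma$. Over $\delta^\circ$, the fibre of $\widetilde Z\to Z_\sigma$ is an interval if $u$ takes both signs on the normal cone of $\delta$, and a point otherwise. So this map is an isomorphism in cohomology. It sends the set $\{|x^u|=\infty\}$ homeomorphically onto $Z_{\partial^u\sigma}$. The sets $\{\varphi>C\}$ form a basis of neighbourhoods of this set, and removing the boundary of a manifold does not change its cohomology. This gives \eqref{Eq:Relative} in the limit $C\to\infty$.

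The critical points of $\varphi$ are the $\Vol(\sigma)$ points of $\gamma^{-1}(u)$. They are non-degenerate, and of index $n-1$ since $\varphi$ is pluriharmonic. As $u$ is parallel to no proper face, $\gamma$ stays away from $u$ outside a compact subset of $V_\sigma$. There the norm of the gradient of $\varphi$ is bounded below, in the complete metric induced by logarithmic coordinates. Hence the right side of \eqref{Eq:Relative} does not depend on large $C$, and $V_\sigma$ is obtained from $\{\varphi\ge C\}$ by attaching one $(n-1)$-cell for each critical point. The first assertion follows.

The critical values filter \eqref{Eq:Relative}. The graded pieces have the critical points as a basis, and $\conj$ permutes this basis. If $f^\sigma$ does not have maximal curvature, we can choose $u$ with a non-real critical point. Then $\conj$ acts non-trivially on $L(\sigma,u)$.
\end{proof}

\subsection{Imperfect blocks contribute to the deficiency}

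We now show that the classes in $L(P,u)$ close up to compact cycles near $P$. This is where we need the cells to be interior.

\begin{lemma}\label{Lem:Open}
Let $U\subset\triangle^\circ$ be an open set that is a union of sets $\delta^\circ$. Then $H_{n-2}(Z_U)\to H_{n-2}(Y_U)$ is an isomorphism.
\end{lemma}

\begin{proof}
It is enough to show that $H_k(Y_U,Z_U)=0$ for $k<n$. Build $U$ by adding the sets $\delta^\circ$ one at a time, in order of decreasing dimension. Each partial union is open, and the last set added is closed in it. Let $e=n-\dim\delta$. By (V1) and the Thom isomorphism, the relative term in degree $k$ for this step is
\[ H_{k-e}(Y_{\delta^\circ},Z_{\delta^\circ})=H_{k-e}\big((T_\delta,V_\delta)\times(S^1)^e\big). \]
By Lemma~\ref{Lem:Lefschetz} it vanishes when $k-e<\dim\delta$, that is, when $k<n$.
\end{proof}

The {\bf star} $\St(P)$ of a block is the union of the sets $\delta^\circ$ over all faces $\delta$ that meet $P$. It is open, and it lies in $\triangle^\circ$ because $P$ avoids $\partial\triangle$. For admissible $u$, let $U(P,u)$ be the union of the $\delta^\circ\subset\St(P)$ such that $\delta^+$ does not come after the last cell of $P$. This set is open, since $\delta\subset\delta'$ implies $\delta'^+\preceq\delta^+$. For the same reason $P^u$ is closed in it.

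\begin{lemma}\label{Lem:Lift}
Let $U=U(P,u)$. The restriction $H^{n-1}_c(Z_U)\to L(P,u)$ is surjective.
\end{lemma}

\begin{proof}
Put $U'=U\setminus P^u$. We must show that $H^n_c(Z_{U'})\to H^n_c(Z_U)$ is injective. By Poincar\'e duality this is the map $H_{n-2}(Z_{U'})\to H_{n-2}(Z_U)$. By Lemma~\ref{Lem:Open} it is also the map $H_{n-2}(Y_{U'})\to H_{n-2}(Y_U)$. The latter is an isomorphism, because $H^*_c(P^u\times(S^1)^n)=0$.
\end{proof}

By extension by zero, Poincar\'e duality and (V2), a class in $H^{n-1}_c(Z_U)$ gives a compact $(n-1)$-cycle in $V$. We denote the intersection number by a dot.

\begin{lemma}\label{Lem:Dual}
Let $\alpha\in H^{n-1}_c(Z_{U(P,u)})$ have non-zero image in $L(P,u)$. Then there is $\beta\in H^{n-1}_c(Z_{\St(P)})$ with $\alpha\cdot\beta=1$.
\end{lemma}

\begin{proof}
Let $U=U(P,u)$ and let $\sigma$ be the last cell of $P$. If $\alpha$ restricts to zero over $\sigma^u$, it comes from a class over $U\setminus\sigma^u$. That class has non-zero restriction over the other half-open cell of $P$, and we pass to that class and that cell. So we may assume that $\alpha$ has non-zero image $\bar\alpha\in L(\sigma,u)$, and that $\delta^+\preceq\sigma$ for all $\delta^\circ\subset U$.

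The boundary of $Z_\sigma$ is the union of $Z_{\partial^u\sigma}$ and $Z_{\partial^{-u}\sigma}$. By (V1) these are manifolds that meet along their common boundary. Lefschetz duality gives $\bar\beta\in L(\sigma,-u)$ with $\bar\alpha\cdot\bar\beta=1$. By Lemma~\ref{Lem:Lift}, $\bar\beta$ lifts to a class $\beta$ over $W=U(\sigma,-u)\subset\St(P)$.

If $\delta^\circ\subset U\cap W$, then $\delta^+\preceq\sigma\preceq\delta^-$, so $\delta=\sigma$. Thus the cup product of $\alpha$ and $\beta$ lies in $H^{2n-2}_c(Z_{\sigma^\circ})$, and it can be computed after restriction to $Z_\sigma$. Since $U\cap\sigma=\sigma^u$ and $W\cap\sigma=\sigma^{-u}$, we get $\alpha\cdot\beta=\bar\alpha\cdot\bar\beta=1$.
\end{proof}

\begin{thm}\label{Thm:Local}
If there are $k$ imperfect blocks with pairwise disjoint stars, then $D(X)\ge2k$.
\end{thm}

\begin{proof}
For each of these blocks $P_i$, choose an admissible $u_i$ and a class in $L(P_i,u_i)$ not fixed by $\conj$. Lift it to $\alpha_i$ by Lemma~\ref{Lem:Lift}. Applying Lemma~\ref{Lem:Dual} to $(1+\conj)\alpha_i$ gives a class $\beta_i$. Since the stars are disjoint, the matrix $\big((1+\conj)\alpha_i\cdot\beta_j\big)_{i,j}$ is the identity. The intersection numbers are the same in $V$ and in $X$. So $1+\conj$ has rank at least $k$ on $H_{n-1}(\CC X)$, and \eqref{Eq:Smith} concludes.
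\end{proof}

\begin{cor}\label{Cor:Interior}
If $X$ is maximal, then every block is perfect, and $f^\sigma$ has maximal curvature for every interior cell $\sigma$. \qed
\end{cor}

\section{From maximal curvature to tropical hypersurfaces}

Fix a generic positive definite quadratic form $Q$ on $\RR^n$. For small $\epsilon>0$, the heights $\nu(a)+\epsilon Q(a)$ define a convex triangulation $\cT$ of $\triangle$ refining $\cS$. On each cell it is the Delaunay triangulation of the lattice points, and every lattice point is a vertex. For $s\ge0$ and a face $\delta$ of $\cS$, put
\[ f^\delta_s=\sum_{a\in\delta}c_a\,e^{-sQ(a)}x^a. \]
In logarithmic coordinates this is a backward heat flow. In one variable, it is classical that such Gaussian multipliers preserve the reality of zeros; compare \cite{dB}.

\begin{lemma}\label{Lem:Generic}
For almost all $(c_a)$, and for all $s$ and $\delta$, every singular zero of $f_s^\delta$ in $T_\delta$ has a non-degenerate Hessian.
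\end{lemma}

\begin{proof}
Let $N$ be the number of coefficients, and fix $\delta$ of positive dimension. The pairs $(c,x)\in\CC^N\times T_\delta$ such that $x$ is a singular zero of $f^\delta$ form a vector bundle $W$ over $T_\delta$, of total dimension $N-1$. If $v$ is in the kernel of the Hessian at $x$, then $(0,v)$ is tangent to $W$.

Either the pairs with degenerate Hessian form a proper subvariety of $W$, or the projection $W\to\CC^N$ is nowhere an immersion. In both cases their image has dimension at most $N-2$. The orbits of the flow through the real points of this image therefore cover a set of measure zero in $\RR^N$.
\end{proof}

By (V3), a small change of the coefficients affects neither the topology nor the set of perfect blocks. From now on we assume that all $c_a$ are non-zero and satisfy Lemma~\ref{Lem:Generic}.

\begin{prop}\label{Prop:Flow}
Let $\sigma$ be a perfect cell. Then $f_s^\sigma$ is non-degenerate and has maximal curvature for every $s\ge0$.
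\end{prop}

\begin{proof}
As long as $f_s^\sigma$ stays non-degenerate, the cell stays perfect by (V3), and the curvature stays maximal by Proposition~\ref{Prop:Morse}. Suppose that $f^\sigma_s$ first degenerates at $s=s_0$. Then, for some face $\delta$ and a vertex $v$ of $\delta$, the function $g_s=x^{-v}f^\delta_s$ has a singular zero $x_0\in T_\delta$ at $s=s_0$. Its Hessian $H$ in logarithmic coordinates is non-degenerate. We will find, for some $s<s_0$, a non-real zero of $g_s$ with real Gauss image. This contradicts Lemma~\ref{Lem:Faces}.

Let $u$ be a real vector parallel to $\delta$ with $H^{-1}(u,u)\neq0$. For $(s,\lambda)$ near $(s_0,0)$, the equation $\nabla g_s=\lambda u$ has a unique solution $x(s,\lambda)$ near $x_0$. Differentiating in $\lambda$ gives
\[ g_s(x(s,\lambda))=\kappa(s)+\lambda^2\eta(s,\lambda),\qquad\kappa(s_0)=0,\quad\eta(s_0,0)=\tfrac12H^{-1}(u,u). \]
For $s$ slightly less than $s_0$ we have $\kappa(s)\ne0$. So this function of $\lambda$ has two small non-zero roots, which give zeros of $g_s$ near $x_0$ with Gauss image $u$. If $x_0$ is not real, these zeros are not real, and we are done.

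Assume that $x_0$ is real. The roots $\lambda$, and hence the corresponding points, are non-real whenever
\begin{equation}\label{Eq:Sign}
\kappa(s)\,H^{-1}(u,u)>0.
\end{equation}
The critical value $\kappa(s)$ does not depend on $u$. If $H$ is indefinite, we can therefore choose $u$ so that \eqref{Eq:Sign} holds.

If $H$ is definite, put $y_a=c_ae^{-s_0Q(a)}x_0^{a-v}$. Then $\sum y_a=0$ and $\sum y_a(a-v)=0$, so
\[ \kappa'(s_0)=-\sum_a y_aQ(a)=-\sum_a y_aQ(a-v)=-\tr(QH), \]
where $Q$ is restricted to the directions of $\delta$. Hence $\kappa(s)$ has the sign of $H$ for $s$ slightly less than $s_0$, and \eqref{Eq:Sign} holds again.
\end{proof}

\begin{prop}\label{Prop:Primitive}
Every $n$-simplex of $\cT$ contained in a perfect cell is primitive.
\end{prop}

\begin{proof}
Let $\theta\subset\sigma$ be such a simplex. After positive rescalings of the variables and of the polynomial, $f_s^\sigma$ converges to $f^\theta=\sum_{a\in\theta}c_ax^a$ as $s\to\infty$. A simple non-real point in a real Gauss fibre of $f^\theta$ would persist for large $s$. So, by Proposition~\ref{Prop:Flow} and Lemma~\ref{Lem:Faces}, the generic real Gauss fibres of $f^\theta$ are real.

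Write $u=\sum b_aa$ with $\sum b_a=0$, where $a$ runs over the vertices of $\theta$. The fibre over $u$ is given by the condition that $(c_ax^a)$ is proportional to $(b_a)$. It is a coset of the kernel $G$ of the map $x\mapsto[x^a]_a$, and $G$ has order $\Vol(\theta)$. Since the fibre is real, $G\subset\{\pm1\}^n$.

Up to a global sign, the vector $(c_ax^a)$ then takes $2^n/\Vol(\theta)$ sign patterns on real points. The vector $(b_a)$ takes all $2^n-1$ non-constant patterns. Thus $2^n/\Vol(\theta)\ge2^n-1$, and $\Vol(\theta)=1$ because $n\ge2$.
\end{proof}

By (V3), over the union of the perfect cells we may now replace $Z$ by the combinatorial patchwork of $\cT$. The {\bf sign} of a lattice point $a$ in the orthant $z\in\{\pm1\}^n$ is the sign of $c_az^a$. In each orthant, $\RR Z$ becomes the piecewise linear hypersurface separating the positive vertices from the negative ones.

\section{Maximal hypersurfaces need large cells}

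\subsection{The signs in a perfect block}

For curves, the condition below says that the common edge is untwisted, as in the theory of Haas \cite{Haa}.

\begin{prop}\label{Prop:Signs}
Let $P$ be a perfect block whose cells are perfect. Let $\theta,\theta'\subset P$ be $n$-simplices of $\cT$ with a common facet $\rho$ and opposite vertices $p,p'$. If $P$ has two cells, assume that $\theta$ and $\theta'$ lie in different cells. Then $p$ and $p'$ have the same sign in every orthant where the vertices of $\rho$ carry both signs.
\end{prop}

\begin{proof}
Let $u$ be admissible for $P$ and generic for $\cT$. By Proposition~\ref{Prop:Morse} and Smith theory,
\begin{equation}\label{Eq:Full}
\dim H^*_c(\RR Z_{P^u})=\Vol(P).
\end{equation}
We estimate the left side from $\cT$.

Let $K_z^+$ and $K_z^-$ be the subcomplexes of $\cT$ spanned by the vertices that are positive and negative in the orthant $z$. In this orthant $\RR Z$ cuts $P$ into two closed parts. They retract onto $K^\pm_z\cap P$ by deformations that preserve all simplices. Since $H_c^*(P^u)=0$, the Mayer--Vietoris sequence gives
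\[ H^*_c(\RR Z_{P^u})=\bigoplus_{z,\pm}H^*_c(K_z^\pm\cap P^u). \]

The set $P^u$ is filtered by the half-open $n$-simplices $\tau^u$ of $\cT$, in the order defined by $u$. For such a simplex write $u=\sum b_aa$ with $\sum b_a=0$, and let $R(\tau)$ be the set of vertices with $b_a<0$. Then $\tau^u$ is the union of the open faces of $\tau$ whose vertices include $R(\tau)$. Therefore $H^*_c(K_z^\pm\cap\tau^u)$ has dimension one if $R(\tau)$ is exactly the set of vertices of $\tau$ in $K_z^\pm$, and it vanishes otherwise. As $\tau$ is primitive, the first case occurs for exactly one pair $(z,\pm)$. There are $\Vol(P)$ simplices. So \eqref{Eq:Full} says that all connecting maps of the filtration vanish.

Now suppose that in some orthant $z$ the vertices of $\rho$ carry both signs, while $p$ is positive and $p'$ is negative. Let $\rho_+$ be the set of positive vertices of $\rho$. Choose $u_0=\sum_{a\in\rho}b_aa$ with $\sum b_a=0$ and with $b_a<0$ exactly on $\rho_+$, and otherwise generic. Let $u$ be a small generic perturbation of $u_0$ that points across $\rho$ from $\theta$ to $\theta'$.

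The simplices $\theta$ and $\theta'$ are consecutive for $u$. Indeed, their dual tropical vertices are the ends of an edge orthogonal to $\rho$. Any tropical vertex at the same $u_0$-level lies on the line of this edge, and none lies inside the edge. The same argument for $\cS$ shows that $u$ is admissible for $P$.

We have $R(\theta)=\rho_+\cup\{p\}$ and $R(\theta')=\rho_+$. Both simplices thus contribute a class to the pair $(z,+)$. But $K^+_z\cap(\theta^u\cup\theta'^u)$ is the union of the open simplex spanned by $\rho_+\cup\{p\}$ and its open facet spanned by $\rho_+$. This set has no compactly supported cohomology. The two classes cancel, which contradicts \eqref{Eq:Full}.
\end{proof}

\begin{cor}\label{Cor:Parity}
If $n\ge3$, then $p\equiv p'\pmod 2$ in Proposition~\ref{Prop:Signs}.
\end{cor}

\begin{proof}
Since $\rho$ is primitive, its vertices have equal signs in exactly two orthants. If $p\not\equiv p'$, then $p$ and $p'$ have opposite signs in $2^{n-1}>2$ orthants.
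\end{proof}

\subsection{The main theorems}

A {\bf unit square} is the convex hull of four lattice points $a$, $a+e$, $a+e'$, $a+e+e'$, where $e,e'$ are part of a basis of $\ZZ^n$.

\begin{prop}\label{Prop:Square}
Let $n\ge3$, and let $q\subset\triangle$ be a unit square that meets only interior cells. Then some block made of cells meeting $q$ is imperfect.
\end{prop}

\begin{proof}
Suppose that all these blocks are perfect. The $n$-simplices of $\cT$ that meet $q$ are primitive by Proposition~\ref{Prop:Primitive}. They cover a connected neighbourhood of $q$ in $\RR^n$. So any two of them are joined by a chain of such simplices in which successive ones share a facet. By Corollary~\ref{Cor:Parity}, they all have the same set of vertices modulo $2$, and this set is affinely independent in $\ZZ_2^n$.

The vertices of $q$ are vertices of these simplices. They give four distinct elements of $\ZZ_2^n$ with sum zero, contradicting affine independence.
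\end{proof}

Combining this with Theorem~\ref{Thm:Local} gives the main results of the paper.

\begin{thm}\label{Thm:Square}
Let $n\ge3$, and let $X$ be patchworked from arbitrary non-degenerate pieces as in Subsection~\ref{Subsec:Patch}. If $X$ is maximal, then every unit square in $\triangle$ meets a cell that touches $\partial\triangle$. \qed
\end{thm}

\begin{thm}\label{Thm:Main}
Let $n\ge3$ and let $r$ be a positive integer. Let $X\subset\PP^n$ be a hypersurface of degree $d$, patchworked from arbitrary non-degenerate pieces on cells of diameter at most $r$. Then
\[ b_*(\RR X)\ \le\ b_*(\CC X)-2\binom{\lfloor d/5r\rfloor}{n}. \]
\end{thm}

\begin{proof}
The simplex $\triangle$ contains $\binom{\lfloor d/5r\rfloor}{n}$ cubes of the grid $5r\ZZ^n$. Identify one of them with $[0,5r]^n$, and take a unit square $q\subset[2r,2r+1]^n$. The cells meeting $q$ lie in $[r,3r+1]^n$, so they are interior. Proposition~\ref{Prop:Square} gives an imperfect block among them. Its star is open and lies in $[0,4r+1]^n$, hence in the interior of the cube. The stars obtained from different cubes are disjoint, and Theorem~\ref{Thm:Local} applies.
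\end{proof}

Since $b_*(\CC X)=d^n+O(d^{n-1})$, we obtain the following.

\begin{cor}
Let $n\ge3$. Every patchwork of a maximal hypersurface of degree $d$ in $\PP^n$ has a cell of diameter greater than $d/5n$. If hypersurfaces $X_d\subset\PP^n$ of degree $d$ are patchworked from cells of diameter at most a fixed $r$, then
\[ \limsup_{d\to\infty}\frac{b_*(\RR X_d)}{b_*(\CC X_d)}\ \le\ 1-\frac{2}{n!\,(5r)^n}. \]
\end{cor}

\section{Complement}

\subsection{Plane curves and Ragsdale's conjecture}

For $n=2$, Corollary~\ref{Cor:Interior} and \cite{PR} show that every interior piece of a maximal patchworked curve is a simple Harnack curve. Proposition~\ref{Prop:Signs} then determines how these pieces are glued.

An oval of a plane curve of degree $d=2k$ is even or odd according to the parity of the number of ovals surrounding it. Ragsdale conjectured that there are at most $\frac32k(k-1)+1\sim\frac38d^2$ ovals of each kind. Itenberg \cite{It93} disproved this with non-maximal curves, and Brugall\'e \cite{Bru} showed that the sharp leading term for arbitrary curves is $\frac7{16}d^2$.

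\begin{thm}\label{Thm:Ragsdale}
There is an absolute constant $C$ with the following property. Let $X\subset\PP^2$ be a curve of even degree $d$, patchworked from arbitrary non-degenerate pieces on cells of diameter at most $r$. Then the numbers of even ovals and of odd ovals are both at most
\[ \tfrac38d^2+C\big(rd+r^2D(X)\big). \]
In particular, they are at most $(\frac38+o(1))d^2$ for maximal curves with $r=o(d)$.
\end{thm}

\begin{proof}
The triangle $\triangle$ contains $d^2/8-O(d)$ disjoint squares $[2i,2i+1]\times[2j,2j+1]$. Call such a square good if it meets only interior cells and all blocks made of these cells are perfect.

Only $O(rd)$ squares meet a non-interior cell. Choose a maximal family of imperfect blocks with disjoint stars. It has at most $D(X)/2$ members by Theorem~\ref{Thm:Local}, and every imperfect block lies within distance $O(r)$ of one of them. So there are at least $d^2/8-O(rd+r^2D(X))$ good squares.

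Let $q$ be good. By Proposition~\ref{Prop:Signs}, the signs on one triangle of $\cT$ meeting $q$ determine the signs on all such triangles. The eight Harnack distributions $\pm(-1)^{a_1a_2}z^a$, $z\in\{\pm1\}^2$, satisfy the rule of that proposition, because in each orthant one class modulo $2$ has the sign opposite to the other three. They realise all sign choices on a primitive triangle. Hence the signs near $q$ form a Harnack distribution.

For each vertex $v$ of $q$ there is then an orthant in which the sign of $a$ is
\[ \pm(-1)^{(a_1+v_1+1)(a_2+v_2+1)+(v_1+1)(v_2+1)}, \]
with a global sign independent of $v$. In this orthant, $v$ has the sign opposite to all its neighbours, so it is surrounded by an empty oval. The sign inside this oval takes one value for $v\equiv(0,0)$ and the opposite value for the other three vertices of $q$.

In even degree, the sign just inside an oval determines its parity. So each good square gives at least one even oval and one odd oval, and different squares give different ovals. By Harnack's inequality there are at most $d^2/2$ ovals in all. The bound follows by subtraction.
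\end{proof}

\subsection{What remains open}

These results restrict gluings of non-degenerate pieces. They say nothing about a subdivision all of whose cells touch $\partial\triangle$, or about gluings of singular pieces. In particular, they do not determine the asymptotic maximum of $b_0(\RR X)/d^3$ over all surfaces in $\PP^3$, which lies between $3/8$ and $5/12$ by \cite{Bih,Bru}. For fixed $r$, the order $d^n$ in Theorem~\ref{Thm:Main} is the best possible. We do not know whether its dependence on $r$ is sharp.

\end{document}
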